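# Uniformly convex supports of Gaussian measures and Wiener integration in Banach spaces of finite cotype

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that every Gaussian measure on a Banach space of cotype $q$ is concentrated on a continuously embedded uniformly convex space whose modulus of convexity has any prescribed power type $p>q$. The existence of uniformly convex supports characterizes finite cotype. The proof rests on a dimension-free interpolation inequality for random vectors that are dominated by a Gaussian vector in the convex order and have small covariance. This inequality also implies that, in every space of finite cotype, isotropic subgaussian vectors and isotropic vectors with a spectral gap have norms comparable to the Gaussian ones from both sides. As an application, Wiener integrability with respect to the corresponding fractional processes is characterized by $\gamma$-radonifying operators. Finally, the subgaussian condition is shown not to be replaceable by any weaker growth condition on moments, even in spaces that are $n$-good for every $n$.

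## 1. Introduction

Whether a real-valued function has a Wiener integral with respect to a fractional process depends only on the covariance of the process. For functions with values in a Banach space $X$, the law of the process matters as well. Čoupek, Maslowski, and Ondreját [6] recover the Gaussian criterion, $\gamma$-radonification of the integrand, if the noise lives in a finite Wiener chaos and $X$ is *$n$-good*. The latter means that norms of sums with orthonormal coefficients from the chaos do not depend, up to constants, on the choice of these coefficients. They verify this property for subspaces of products of mixed Lebesgue spaces, where expected norms can be computed from pointwise variances.

No such formula is available in a general Banach space. To decide which noises behave there like the Gaussian one, structural information on $\gamma$-radonifying operators is needed. The present article provides it under the sole assumption of finite cotype.

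The first main result is Theorem 4.2. *If $X$ has cotype $q$ and $p>q$, then every $\gamma$-radonifying operator into $X$ factors, with control of the $\gamma$-norm, through a space that satisfies Clarkson's inequality with exponent $p$.* Thus every Gaussian measure on $X$ has a uniformly convex support. This characterizes finite cotype, and the range of $p$ is optimal up to the endpoint; see Corollary 4.3. In arbitrary Banach spaces, Gaussian measures have reflexive supports [2, Chapter 3], and cotype 2 is characterized by Hilbert supports [5]. For lattices of finite cotype, a factorization through $L^p$ follows from the results of [14]. I am not aware of an earlier result of this kind for general spaces of cotype $q>2$. The endpoint $p=q>2$ is left open.

The second main result is Theorem 5.3. It implies that *in every space of finite cotype,*
$$
\mathbb E\Big\|\sum_k \xi_kx_k\Big\|\eqsim \mathbb E\Big\|\sum_k g_kx_k\Big\|
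$$
*whenever $(\xi_k)$ is centered, has identity covariance, and either is subgaussian or satisfies a Poincaré inequality.* Here the $g_k$ are independent standard Gaussian variables. Neither independence of the $\xi_k$ nor log-concavity is assumed.

For independent variables, this is the theorem of Maurey and Pisier [14], which is recovered with its sharp moment condition. For subgaussian vectors, the upper bound is Talagrand's comparison theorem [22], and the lower bound follows from it by duality if $X$ is $K$-convex. Some caution is needed without $K$-convexity, since bounded subgaussian orthonormal systems need not be Sidon [3]. For log-concave vectors, see [8, 16] and the recent convex-order comparisons in [23].

These results are then applied to fractional processes. In Theorem 6.1, the characterization of Wiener integrability from [6] is obtained for subgaussian and spectral gap noise in all spaces of finite cotype, and this class of spaces cannot be enlarged. As in [6], the approximation property is used for necessity. The result complements that of [6], because the Schatten classes have finite cotype but are not 2-good, while noise from a higher Wiener chaos is in general not covered here. Theorem 7.2 shows that the subgaussian growth $\sqrt p$ of the $p$-th moments is the exact threshold. In particular, the finite chaos assumption of [6] cannot be replaced by equivalence of moments.

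Both main results follow from the interpolation inequality in Theorem 3.4. Its proof starts from the log-concave martingale coupling of Hua, Song, and Tudose [11], combined, as in their paper, with Caffarelli's contraction theorem. The coupling is iterated here to place many independent copies of a random vector inside one Gaussian vector, and the errors are controlled by cotype. Other borrowed ideas are credited where they appear.

*Organization of the article.* Section 2 collects the results that are used without proof. The interpolation inequality is proved in Section 3, the factorization theorem in Section 4, and the comparison theorem in Section 5. Section 6 treats Wiener integrals and stochastic convolutions, and Section 7 contains the counterexample.

## 2. Preliminaries

**Notation.** Banach spaces are real and Hilbert spaces are separable. The Euclidean norm is $|\cdot|$, and $G$ is a standard Gaussian vector in $\mathbb R^n$. Constants in $\lesssim$ and $\eqsim$ may depend on the exponents and on the cotype constant, but never on $n$ or on the operator $u$.

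### 2.1. Cotype and $\gamma$-radonifying operators

For $u\in\gamma(\mathcal H;X)$ and an orthonormal basis $(e_k)$ of $\mathcal H$, set $\ell(u):=\mathbb E\|\sum_k g_kue_k\|$. This is an equivalent norm on $\gamma(\mathcal H;X)$, it is comparable with all other moments of the Gaussian sum, and $\ell(uB)\le\|B\|\ell(u)$. See [12] for these facts and for cotype.

If $X$ has cotype $q\in[2,\infty)$, then symmetrization and Jensen's inequality give a constant $C_X\ge1$ such that
$$
\Big(\sum_k(\mathbb E\|V_k\|)^q\Big)^{1/q}\le C_X\,\mathbb E\Big\|\sum_kV_k\Big\| \tag{2.1}
$$
for all finite families of independent centered $X$-valued random variables $V_k$.

### 2.2. Gaussian domination

For a centered square integrable random vector $Z$ in $\mathbb R^n$, define
$$
a(Z):=\inf\{a>0:\ \mathbb Ef(Z)\le\mathbb Ef(aG)\text{ for all convex }f\},\qquad b(Z):=\|\mathrm{Cov}\,Z\|^{1/2}.
$$
Both quantities are subadditive and absolutely homogeneous, and neither increases under conditional expectations. Moreover, $b(Z)\le a(Z)$ and $a(BG)\le\|B\|$. The following known results are used.

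- **(F1)** [10, Theorem 1.1] If $\mathbb Ee^{\langle Z,\lambda\rangle}\le e^{\sigma^2|\lambda|^2/2}$ for all $\lambda$, then $a(Z)\le c\sigma$ with a universal constant $c$.
- **(F2)** [21] If $a(Z)\le K$, then there is a coupling of $Z$ and $G$ with $Z=K\,\mathbb E[G\,|\,Z]$.
- **(F3)** [11, Proposition 3.3] Let $Z$ take finitely many values $z_j$ with probabilities $\pi_j>0$, and let $a(Z)<1$. Then there are smooth positive log-concave functions $f_j$ with $\sum_j\pi_jf_j=1$, $\mathbb Ef_j(G)=1$, and $\mathbb E[Gf_j(G)]=z_j$.
- **(F4)** [4] If $f$ is smooth, positive, and log-concave with $\mathbb Ef(G)=1$, then there is a 1-Lipschitz gradient $T$ of a convex function such that $T(G)$ has density $f$ with respect to the law of $G$. In particular, $DT$ is symmetric and $0\le DT\le I$ almost everywhere.
- **(F5)** [19, Theorem 2.2] If $F:\mathbb R^n\to\mathbb R^n$ is Lipschitz with $\mathbb EF(G)=0$, then $\mathbb E\|uF(G)\|\le\frac\pi2\mathbb E\,\ell(u\,DF(G))$ for every linear $u:\mathbb R^n\to X$.

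## 3. Dominated vectors with small covariance

Throughout this section, $X$ has cotype $q$ and $u:\mathbb R^n\to X$ is linear. The first lemma adapts the extremal argument of Pisier [18].

**Lemma 3.1.** *Let $0<\varepsilon\le1$ and let $J$ be a random symmetric matrix with $0\le J\le I$ and $\mathbb EJ\le\varepsilon^2I$. Then*
$$
\mathbb E\,\ell(uJ)\le q^{1/q}C_X\,\varepsilon^{2/q}\ell(u).
$$

*Proof.* Let $S$ be the supremum of $\sum_i\ell(uB_i)^q$ over finite families of matrices with $\sum_iB_iB_i^\top\le I$. Applying (2.1) to $uB_iG_i$, with independent copies $G_i$ of $G$, gives $S\le C_X^q\ell(u)^q$.

Fix such a family and put $N(B):=(\sum_i\ell(uBB_i)^q)^{1/q}$. This is a seminorm with $N(B)\le\|B\|S^{1/q}$. Since $J^2+(I-J)^2\le I$, the family consisting of $J$ and all $(I-J)B_i$ is admissible. Hence $\ell(uJ)^q+N(I-J)^q\le S$. By Jensen's inequality,
$$
\mathbb EN(I-J)^q\ge N(I-\mathbb EJ)^q\ge\big(N(I)-\varepsilon^2S^{1/q}\big)_+^q .
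$$
Letting $N(I)^q$ approach $S$ yields $\mathbb E\,\ell(uJ)^q\le(1-(1-\varepsilon^2)^q)S\le q\varepsilon^2S$. ∎

The next lemma is a variant of the quantum union bound [9].

**Lemma 3.2.** *Let $J_1,\dots,J_m$ be symmetric matrices with $0\le J_k\le I$, let $A:=(I-J_m)\cdots(I-J_1)$, and let $|\lambda|=1$. Then*
$$
1-\langle A\lambda,\lambda\rangle\le2\sum_{k=1}^m\langle J_k\lambda,\lambda\rangle .
$$

*Proof.* Put $w_0:=0$ and $w_k:=(I-J_k)\cdots(I-J_1)\lambda-\lambda$, so that $w_k=(I-J_k)w_{k-1}+J_k(-\lambda)$. Convexity of the square, applied in an eigenbasis of $J_k$, gives
$$
|w_k|^2\le|w_{k-1}|^2-\langle J_kw_{k-1},w_{k-1}\rangle+\langle J_k\lambda,\lambda\rangle .
$$
Therefore $\sum_k\langle J_kw_{k-1},w_{k-1}\rangle\le\sum_k\langle J_k\lambda,\lambda\rangle$. Since
$$
1-\langle A\lambda,\lambda\rangle=-\langle w_m,\lambda\rangle=\sum_k\langle J_kw_{k-1},\lambda\rangle+\sum_k\langle J_k\lambda,\lambda\rangle ,
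$$
the claim follows from the Cauchy–Schwarz inequality. ∎

Assume now that $\ell(u)=1$ and define
$$
\beta(\varepsilon):=\sup\{\mathbb E\|uZ\|:\ a(Z)\le1,\ b(Z)\le\varepsilon\}\le1 .
$$

**Proposition 3.3.** *For every $0<\varepsilon\le1$ and $m\in\mathbb N$,*
$$
m^{1/q}\beta(\varepsilon)\le C_X\big(\beta(2\sqrt m\,\varepsilon)+3mC_X\varepsilon^{2/q}\big).
$$

*Proof.* Let $a(Z)\le1$ and $b(Z)\le\varepsilon$. The vector $Z$ is an $L^1$-limit of vectors $(1-1/k)\mathbb E[Z\,|\,\mathscr F_k]$ with finite $\sigma$-fields $\mathscr F_k$. It may therefore be assumed that (F3) applies. Let $T_j$ be the map from (F4) that corresponds to $f_j$.

*Step 1: One transition.* Let $\iota$ be a random index with law $(\pi_j)$, independent of $G$. By (F3), $T_\iota(G)$ is standard Gaussian and $\mathbb ET_j(G)=z_j$. Put
$$
F_j(x):=x+z_j-T_j(x),\qquad J_j:=DF_j=I-DT_j .
$$
Then $\mathbb EF_j(G)=0$ and $0\le J_j\le I$. For $|\lambda|=1$, conditioning on $\iota$ and the Gaussian Poincaré inequality give
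$$
1=\mathbb E\langle T_\iota(G),\lambda\rangle^2\le\varepsilon^2+\mathbb E|DT_\iota(G)\lambda|^2\le\varepsilon^2+\mathbb E\langle DT_\iota(G)\lambda,\lambda\rangle .
$$
Thus $\mathbb EJ_\iota(G)\le\varepsilon^2I$. By (F5), Lemma 3.1, and $\frac\pi2q^{1/q}\le3$,
$$
\mathbb E\|uF_\iota(G)\|\le3C_X\varepsilon^{2/q}. \tag{3.1}
$$

*Step 2: Iteration.* Let $\iota_1,\dots,\iota_m$ be independent copies of $\iota$, let $G_0$ be an independent copy of $G$, and put $G_k:=T_{\iota_k}(G_{k-1})$. Each $G_k$ is standard Gaussian, $G_{k-1}$ is independent of $\iota_k$, and
$$
\sum_{k=1}^mz_{\iota_k}=G_m-G_0+\sum_{k=1}^mF_{\iota_k}(G_{k-1}). \tag{3.2}
$$
Define
$$
Z':=\mathbb E[G_m\,|\,\iota_1,\dots,\iota_m]=\mathbb E[G_m-G_0\,|\,\iota_1,\dots,\iota_m].
$$
The first expression shows that $a(Z')\le1$.

Given the indices, $G_m$ is a Lipschitz function of $G_0$. Its derivative is almost surely
$$
A=(I-J_{\iota_m}(G_{m-1}))\cdots(I-J_{\iota_1}(G_0)).
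$$
The chain rule applies because every $G_k$ is absolutely continuous. Gaussian integration by parts and Lemma 3.2 give, for $|\lambda|=1$,
$$
\mathbb E\langle G_m-G_0,\lambda\rangle^2=2\big(1-\mathbb E\langle A\lambda,\lambda\rangle\big)\le4m\varepsilon^2 .
$$
Hence $b(Z')\le2\sqrt m\,\varepsilon$.

*Step 3: Cotype.* Conditioning (3.2) on the indices and using (3.1) yields
$$
\mathbb E\Big\|u\sum_{k=1}^mz_{\iota_k}\Big\|\le\beta(2\sqrt m\,\varepsilon)+3mC_X\varepsilon^{2/q}.
$$
The $z_{\iota_k}$ are independent copies of $Z$. By (2.1), the left-hand side is at least $C_X^{-1}m^{1/q}\mathbb E\|uZ\|$. ∎

**Theorem 3.4.** *Let $r\ge1$ and $0<\theta<2/(qr)$. For every linear $u:\mathbb R^n\to X$ and every centered $Z$ with $a(Z)<\infty$,*
$$
\|uZ\|_{L^r(\Omega;X)}\lesssim a(Z)^{1-\theta}\,b(Z)^\theta\,\ell(u).
$$

*Proof.* First let $r=1$ and $\ell(u)=1$. Since $\theta<2/q$, there is $m$ with $C_Xm^{-1/q}(2\sqrt m)^\theta\le1/2$. For $\varepsilon_0>0$, the number $B:=\sup_{\varepsilon\ge\varepsilon_0}\varepsilon^{-\theta}\beta(\varepsilon)$ is finite. Proposition 3.3 gives $B\le\max\{1,B/2+3mC_X^2\}$. Consequently $\beta(\varepsilon)\le6mC_X^2\varepsilon^\theta$ for all $\varepsilon>0$, and the claim follows by homogeneity.

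For $r>1$, write $\theta=\tau\theta_1$ with $\tau<1/r$ and $\theta_1<2/q$. Define $r_1<\infty$ by $1/r=\tau+(1-\tau)/r_1$. By convex domination, $\|uZ\|_{L^{r_1}}\lesssim a(Z)\ell(u)$. Hölder's inequality and the case $r=1$ complete the proof. ∎

**Remark 3.5.** For $r=1$, the exponent cannot exceed $2/q$. To see this, take $X=\ell^q_n$ with $n$ large and obtain $Z$ from $G$ by keeping each coordinate independently with probability $\varepsilon^2$.

## 4. Factorization of $\gamma$-radonifying operators

Theorem 3.4 is first converted into a pointwise decomposition of the norm.

**Lemma 4.1.** *Let $X$ have cotype $q$, let $u:\mathbb R^n\to X$ satisfy $\ell(u)=1$, and let $0<\theta<2/q$. For every $0<\eta\le1$, there are a seminorm $\phi_\eta$ and a Hilbertian seminorm $\chi_\eta$ on $\mathbb R^n$ such that*
$$
\|ux\|\le\phi_\eta(x)+\chi_\eta(x),\qquad\mathbb E\phi_\eta(G)\lesssim\eta,\qquad\mathbb E\chi_\eta(G)^2\lesssim\eta^{2-2/\theta}.
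$$

*Proof.* Since $b^\theta\le\eta+\eta^{1-2/\theta}b^2$ for $b\ge0$, Theorem 3.4 gives
$$
\mathbb E\|uZ\|\le\alpha_0+\alpha_1b(Z)^2\qquad\text{whenever }a(Z)\le1, \tag{4.1}
$$
with $\alpha_0=C\eta$ and $\alpha_1=C\eta^{1-2/\theta}$.

Let $\Psi$ be the set of even convex functions $\psi:\mathbb R^n\to[0,\infty)$ with $\mathbb E\psi(G)\le\alpha_0$. A convex function is bounded at a point by its average over the unit ball around it, so $\Psi$ is locally bounded. It is thus a compact convex set in the topology of locally uniform convergence.

*Step 1.* There are $\psi\in\Psi$ and a matrix $B\ge0$ with $\operatorname{tr}B\le\alpha_1$ such that
$$
\|ux\|\le\psi(x)+\langle Bx,x\rangle,\qquad x\in\mathbb R^n. \tag{4.2}
$$
By compactness, it suffices to achieve this on each closed centered ball. If this fails on some ball, the Hahn–Banach theorem provides a probability measure $\nu$ on it, which can be taken symmetric, with
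$$
\int\|ux\|\,d\nu>\sup_{\psi\in\Psi}\int\psi\,d\nu+\alpha_1\Big\|\int xx^\top d\nu\Big\|. \tag{4.3}
$$
Write the supremum as $\alpha_0M$. Then $M\ge1$, because the constant $\alpha_0$ belongs to $\Psi$. Let $Z$ have the law $M^{-1}\nu+(1-M^{-1})\delta_0$.

If $f$ is convex with $\mathbb Ef(G)<\infty$, then $\psi(x):=\frac12(f(x)+f(-x))-f(0)$ is a multiple of an element of $\Psi$. Therefore
$$
\mathbb Ef(Z)-f(0)=M^{-1}\int\psi\,d\nu\le\mathbb E\psi(G)=\mathbb Ef(G)-f(0).
$$
Thus $a(Z)\le1$, and (4.3) divided by $M$ contradicts (4.1).

*Step 2.* We have $\psi(0)\le\alpha_0$. The Minkowski functional $\rho$ of $\{\psi\le2\alpha_0\}$ is therefore a seminorm. If $t=\rho(x)>1$, then $2\alpha_0=\psi(x/t)\le\psi(x)/t+\alpha_0$. Hence $\rho\le1+\psi/\alpha_0$ and $\mathbb E\rho(G)\le2$.

By (4.2), $\|ux\|\le3\alpha_0$ whenever $\rho(x)\le1$ and $\langle Bx,x\rangle\le\alpha_0$. By homogeneity, $\phi_\eta:=3\alpha_0\rho$ and $\chi_\eta(x):=3(\alpha_0\langle Bx,x\rangle)^{1/2}$ have the required properties. ∎

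A Banach space is said to satisfy *Clarkson's inequality with exponent* $p\ge2$ if
$$
\|x+y\|^p+\|x-y\|^p\le2^{p-1}(\|x\|^p+\|y\|^p) \tag{4.4}
$$
for all $x,y$. Such a space is uniformly convex of power type $p$ and has cotype $p$. The inequality passes to subspaces, quotients, and $\ell^p$-sums.

**Theorem 4.2.** *Let $X$ have cotype $q$ and let $q<p<\infty$. For every $u\in\gamma(\mathcal H;X)$, there are a separable Banach space $E$ satisfying (4.4), an injective contraction $w:E\to X$, and $v\in\gamma(\mathcal H;E)$ such that*
$$
u=wv\qquad\text{and}\qquad\ell(v)\lesssim\ell(u).
$$
*In particular, every centered Radon Gaussian measure on $X$ is the image of a Gaussian measure on such a space $E$.*

*Proof. Step 1.* Let $\mathcal H=\mathbb R^n$ and $\ell(u)=1$. Put $\vartheta:=2/p$, fix $\theta\in(\vartheta,2/q)$, and let $t_j:=2^{j/\theta}$. With the seminorms from Lemma 4.1, define
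$$
N_0(x):=\|ux\|+\frac{|x|}{\sqrt n}+\sum_{j\ge0}\frac{2^j\phi_{2^{-j}}(x)}{(j+1)^2},\qquad N_1(x)^2:=\frac{|x|^2}n+\sum_{j\ge0}\frac{4^j\chi_{2^{-j}}(x)^2}{(j+1)^4t_j^2}.
$$
Then $\mathbb EN_0(G)\lesssim1$ and $\mathbb EN_1(G)^2\lesssim1$. Each $N_i$ is finite on a subspace of full measure, hence everywhere. So $N_0$ is a norm, $N_1$ is a Hilbertian norm, and
$$
\|ux\|\le(j+1)^22^{-j}\big(N_0(x)+t_jN_1(x)\big),\qquad j\ge0. \tag{4.5}
$$

Extend these norms to $\mathbb C^n$ by
$$
N_0(x+iy):=\max_tN_0(x\cos t+y\sin t),\qquad N_1(x+iy)^2:=N_1(x)^2+N_1(y)^2 .
$$
Let $E$ be $\mathbb R^n$ with the norm inherited from the complex interpolation space $[N_0,N_1]_\vartheta$. The map $(x,y)\mapsto(x+y,x-y)$ has norm at most $2$ on $\ell^\infty_2(N_0)$ and at most $\sqrt2$ on $\ell^2_2(N_1)$. Interpolation gives (4.4), as in [17]. Moreover, $\|x\|_E\le N_0(x)^{1-\vartheta}N_1(x)^\vartheta$, so $\mathbb E\|G\|_E\lesssim1$.

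It remains to show that $\|ux\|\lesssim1$ if $\|x\|_E\le1$. The complex interpolation space embeds into $(N_0,N_1)_{\vartheta,\infty}$; see [1, Theorem 4.7.1]. After taking real parts, we obtain decompositions $x=x_j+y_j$ with
$$
N_0(x_j)+t_jN_1(y_j)\lesssim t_j^\vartheta .
$$
Put $d_j:=x_{j+1}-x_j=y_j-y_{j+1}$. By (4.5),
$$
\|ud_j\|\lesssim(j+1)^22^{-j(1-\vartheta/\theta)},
$$
which is summable. Also $\|ux_0\|\le N_0(x_0)\lesssim1$. Since $y_j\to0$, we have $x=x_0+\sum_jd_j$, and the bound follows. After rescaling, this gives the factorization, except for injectivity of $w$.

*Step 2.* For general $u$, choose mutually orthogonal finite rank projections $\Pi_k$, $k\ge0$, with sum $I$ and $\ell(u\Pi_k)\le4^{-k}\ell(u)$. Step 1 gives $u\Pi_k=w_kv_k$ through spaces $E_k$ that satisfy (4.4), with $\|w_k\|\le2^{-k-1}$ and $\ell(v_k)\lesssim2^{-k}\ell(u)$.

Let $\tilde E$ be the $\ell^p$-sum of the $E_k$. Then $\tilde w:=\sum_kw_k$ is a contraction, $\tilde v:=\sum_kv_k$ converges in $\gamma(\mathcal H;\tilde E)$, and $u=\tilde w\tilde v$. Take $E:=\tilde E/\ker\tilde w$.

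The assertion on measures follows by taking for $u$ the embedding of the Cameron–Martin space. ∎

**Corollary 4.3.** *A Banach space $X$ has finite cotype if and only if every $u\in\gamma(\ell^2;X)$ can be written as $u=wv$, where $v$ is $\gamma$-radonifying with values in a uniformly convex space and $w$ is bounded. If all these spaces can be chosen to satisfy (4.4) with the same $p$, then $X$ has cotype $p$.*

*Proof.* Only the converse needs a proof. Uniformly convex spaces have finite cotype. If $u$ factors as stated through a space of cotype $p$, then $\sum_k\|ue_k\|^p<\infty$. The sets
$$
\Big\{u:\sum_k\|ue_k\|^p\le M\Big\},\qquad p,M\in\mathbb N,
$$
are closed, convex, and symmetric, and they cover $\gamma(\ell^2;X)$. By Baire's theorem, one of them is a neighbourhood of zero. Thus $X$ has Gaussian cotype $p$, and hence cotype $p$ [14]. For the last assertion, keep $p$ fixed in this argument. ∎

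## 5. Comparison with Gaussian noise

The noises considered here are those that can be approximated by Gaussian-dominated ones at a polynomial rate.

**Definition 5.1.** Let $\delta\ge0$. For a centered random vector $Z$, let $[Z]_\delta$ be the infimum of all $M$ with the following property. For every $s\ge1$, there is a decomposition $Z=Y_s+R_s$ into centered vectors with
$$
a(Y_s)\le Ms^\delta,\qquad b(R_s)\le M/s .
$$
A *noise* on $\mathcal H$ is a linear isometry $\xi:\mathcal H\to L^2(\Omega)$ with centered values. It belongs to the class $\mathscr S_\delta$ if $[(\xi(e_1),\dots,\xi(e_n))]_\delta$ is bounded over all finite orthonormal families in $\mathcal H$.

By conditioning, $Y_s$ and $R_s$ can be chosen as functions of $Z$. Hence $[Z]_\delta$ depends only on the law of $Z$. It is subadditive and absolutely homogeneous, it does not increase under conditional expectations, and $b(Z)/2\le[Z]_\delta\le a(Z)$.

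**Lemma 5.2.** *Let $X$ have cotype $q$, let $r\ge1$, and let $\delta(qr-2)<2$. There is $\kappa\in(0,1)$ such that*
$$
\|uZ\|_{L^r(\Omega;X)}\lesssim[Z]_\delta^{1-\kappa}b(Z)^\kappa\ell(u).
$$

*Proof.* Choose $\theta<2/(qr)$ with $\kappa:=\theta-\delta(1-\theta)>0$. By homogeneity, assume that the decompositions exist with $M=1$ and that $0<b(Z)\le2$. With $s_k:=2^{k+1}/b(Z)$, we have in $L^2$
$$
Z=Y_{s_0}+\sum_{k\ge0}(Y_{s_{k+1}}-Y_{s_k}).
$$
The $k$-th summand equals $R_{s_k}-R_{s_{k+1}}$, so it has $a\lesssim s_k^\delta$ and $b\lesssim s_k^{-1}$. The same bounds with $k=0$ hold for $Y_{s_0}=Z-R_{s_0}$. Theorem 3.4 bounds the total by a multiple of $\sum_ks_k^{-\kappa}\ell(u)\lesssim b(Z)^\kappa\ell(u)$. ∎

The lower bound in the next theorem uses Méla's device [15] for isolating the first chaos. Pisier [20] applied it to subgaussian Sidon systems.

**Theorem 5.3.** *Let $X$ have cotype $q$, let $r\ge1$, and let $\delta(qr-2)<2$. Let $\xi$ be a centered random vector in $\mathbb R^n$ with covariance $I$ and $[\xi]_\delta<M$. Then, for every linear $u:\mathbb R^n\to X$,*
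$$
\|u\xi\|_{L^r(\Omega;X)}\eqsim\ell(u),
$$
*with constants depending only on $q$, $C_X$, $r$, $\delta$, and $M$.*

*Proof.* The upper bound is contained in Lemma 5.2. For the lower bound, assume that $r=1$ and $M\ge1$.

Taking $s=2M$, write $\xi=Y+R$ with functions $Y,R$ of $\xi$ such that $b(R)\le1/2$ and $a(Y)\le K:=M(2M)^\delta$. By (F2), an extension of the probability space carries a standard Gaussian vector $G$ with $\mathbb E[G\,|\,\xi]=Y/K$. Put $h(G):=\mathbb E[\xi\,|\,G]$. Its component in the first Wiener chaos is $BG$, where
$$
B=\mathbb E\,\xi G^\top=K^{-1}(I-\mathbb E\,\xi R^\top).
$$
Thus $\|B\|\le1$ and $\|B^{-1}\|\le2K$.

Let $m\in\mathbb N$. Bernstein's inequality gives $|P'(0)|\le2m\sup_{|t|\le1/2}|P(t)|$ for polynomials $P$ of degree at most $m$. By duality, there are finitely many points $t_j\in[-\frac12,\frac12]$ and numbers $c_j$ with $\sum_j|c_j|\le2m$ such that, for $0\le k\le m$,
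$$
\sum_jc_jt_j^k=\begin{cases}1,&k=1,\\0,&k\ne1.\end{cases}
$$
For $k>m$, this sum is at most $m2^{-m}$ in absolute value.

Let $P_th(G):=\mathbb E[h(tG+\sqrt{1-t^2}\,G')\,|\,G]$, where $G'$ is an independent copy of $G$. This operator multiplies the $k$-th chaos by $t^k$. Therefore
$$
\sum_jc_jP_{t_j}h(G)=BG+W,\qquad b(W)\le m2^{-m}.
$$
Each $P_{t_j}h(G)$ is a conditional expectation of a copy of $h(G)$. It follows that $[W]_\delta\le2mM+1\le3mM$ and $\mathbb E\|uP_{t_j}h(G)\|\le\mathbb E\|u\xi\|$. Lemma 5.2 now gives
$$
\frac{\ell(u)}{2K}\le\ell(uB)\le2m\,\mathbb E\|u\xi\|+CmM2^{-\kappa m}\ell(u).
$$
Choose $m$ so that $CmM2^{-\kappa m}\le1/(4K)$. Then $\ell(u)\le8mK\,\mathbb E\|u\xi\|$. ∎

Three classes of examples are given next. The splitting in (ii) is related to the decomposition of Lyons and Zheng [13], and it is estimated by the method of Davies [7].

**Proposition 5.4.** *Let $\xi$ be a noise on $\mathcal H$.*

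*(i) If $\xi$ is subgaussian, that is, $\mathbb Ee^{\xi(h)}\le e^{\sigma^2|h|^2/2}$ for some $\sigma$ and all $h$, then $\xi\in\mathscr S_0$.*

*(ii) Assume that $\xi$ has a spectral gap, that is, there is $C_P$ such that*
$$
\mathrm{Var}\,f(\xi(e_1),\dots,\xi(e_n))\le C_P\,\mathbb E|\nabla f(\xi(e_1),\dots,\xi(e_n))|^2
$$
*for all finite orthonormal families and all smooth Lipschitz $f$. Then $\xi\in\mathscr S_\delta$ for every $\delta>0$.*

*(iii) If the variables $\xi(e_k)$ are independent and bounded in $L^\rho$ for some orthonormal basis and some $\rho>2$, then $\xi\in\mathscr S_{2/(\rho-2)}$.*

*Proof.* Claim (i) is (F1). For (iii), truncate the variables at the level $s^{2/(\rho-2)}$ and center them. The remainders have variances $O(s^{-2})$, and Hoeffding's inequality and (F1) apply to the truncated parts.

For (ii), write $\xi$ also for the vector $(\xi(e_1),\dots,\xi(e_n))$ and put $\xi':=\xi+G$ with $G$ independent of $\xi$. The law $\mu$ of $\xi'$ has a smooth positive density and Poincaré constant at most $C_P+1$. Let $S_t$ be the symmetric Markov semigroup of the form $\int|\nabla f|^2d\mu$.

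Let $g$ be bounded and Lipschitz with $|\nabla g|\le L$, and put $f_t:=S_te^{-g}$. Then
$$
\frac d{dt}\int e^{2g}f_t^2\,d\mu=-2\int e^{2g}\big(|\nabla f_t|^2+2f_t\langle\nabla f_t,\nabla g\rangle\big)d\mu\le2L^2\int e^{2g}f_t^2\,d\mu .
$$
By Jensen's inequality, it follows that
$$
\int e^{g-S_tg}\,d\mu\le\int e^gf_t\,d\mu\le e^{L^2t}.
$$
Truncation and Fatou's lemma extend this bound to linear $g$.

Put $R':=(S_t\,\mathrm{id})(\xi')$ and $Y':=\xi'-R'$. By (F1), $a(Y')\le c\sqrt{2t}$. By the spectral gap, $b(R')\le\sqrt2\,e^{-t/(C_P+1)}$. Take $t=(C_P+1)\log s$ and condition both vectors on $\xi$. ∎

**Remark 5.5.** By (iii), Theorem 5.3 with $r=1$ contains the Maurey–Pisier theorem for independent variables with $\rho>q$ moments. That theorem fails in $\ell^q$ for $\rho<q$. Hence the condition $\delta(q-2)<2$ is sharp up to the endpoint.

## 6. Wiener integration for cylindrical fractional processes

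The setting of [6] is adopted. Let $H\in(0,1)$, let $U$ be a Hilbert space, and let $T$ be a time interval. Let $\mathcal Z$ be a $U$-cylindrical $H$-fractional process, that is, a centered process with
$$
\mathbb E\,\mathcal Z_s(y)\mathcal Z_t(y')=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big)\langle y,y'\rangle_U .
$$
Its scalar Wiener integral $I_T$ is a noise on $\mathcal H:=\dot W^{\frac12-H,2}(T)\otimes_2U$, suitably normalized. Conversely, every noise on $\mathcal H$ arises in this way.

A weakly integrable integrand $F$ is identified with a bounded operator $\overline F:X^*\to\mathcal H$. It is called *integrable* if there is a strongly measurable $X$-valued random variable $\zeta$, its *integral*, such that $\langle\varphi,\zeta\rangle=I_T(\overline F\varphi)$ almost surely for each $\varphi\in X^*$.

**Theorem 6.1.** *Let $X$ have cotype $q$ and let $I_T\in\mathscr S_\delta$ with $\delta(q-2)<2$.*

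*(a) If $\overline F^*\in\gamma(\mathcal H;X)$, then $F$ is integrable and*
$$
\|\zeta\|_{L^r(\Omega;X)}\eqsim\|\overline F^*\|_{\gamma(\mathcal H;X)}
$$
*for every $r>0$ with $\delta(qr-2)<2$. Moreover, $\zeta$ takes values in a uniformly convex space continuously embedded in $X$.*

*(b) If $X$ has the approximation property and $F$ is integrable, then $\overline F^*\in\gamma(\mathcal H;X)$.*

*In contrast, every Banach space without finite cotype admits a process with subgaussian $I_T$ and an integrable $F$ such that $\overline F^*\notin\gamma(\mathcal H;X)$.*

*Proof.* For $u=\sum_{k\le n}\langle\cdot,e_k\rangle x_k$ with orthonormal $e_k$, put $I_T(u):=\sum_kI_T(e_k)x_k$. Theorem 5.3 gives $\|I_T(u)\|_{L^r}\eqsim\ell(u)$ for all admissible $r\ge1$, and some $r>1$ is admissible. Hölder's inequality extends the equivalence to $r<1$. The Paley–Zygmund inequality shows that $I_T(u_m)\to0$ in probability if and only if $\ell(u_m)\to0$.

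By density, $I_T$ extends to $\gamma(\mathcal H;X)$, and $\langle\varphi,I_T(u)\rangle=I_T(u^*\varphi)$. This proves the first part of (a). For the second part, apply Theorem 4.2 with $p>q$ such that $\delta(p-2)<2$. Since $E$ has cotype $p$, the integral $I_T(v)$ exists in $E$, and $\zeta=wI_T(v)$.

For (b), argue as in [6]. The law of $\zeta$ is tight, so there are finite rank operators $A_m$ on $X$ with $A_m\zeta\to\zeta$ in probability. We have $A_m\zeta=I_T(u_m)$, where $u_m$ has finite rank and $u_m^*=\overline FA_m^*$. By the first paragraph, $u_m$ converges to some $u\in\gamma(\mathcal H;X)$. Then $I_T(u)=\zeta$, and hence $u^*=\overline F$.

If $X$ does not have finite cotype, there are vectors $x_k$ for which the Rademacher series $\sum_k\epsilon_kx_k$ converges almost surely while $\sum_kg_kx_k$ diverges [14]. Take $I_T(e_k):=\epsilon_k$ for an orthonormal basis $(e_k)$ and $\overline F\varphi:=\sum_k\langle\varphi,x_k\rangle e_k$. ∎

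Let $S$ be a strongly continuous semigroup on $X$ and let $\Phi\in\mathscr L(U;X)$. For $t\in T=[0,\tau]$, write $Y_t:=\int_0^tS(t-\cdot)\Phi\,d\mathcal Z$. Let $Y_t^B$ be the same integral with respect to the cylindrical fractional Brownian motion with the same $H$.

**Corollary 6.2.** *Let $X$ have finite cotype and the approximation property, and let $I_T$ be subgaussian or have a spectral gap. Then $Y_t$ exists if and only if $Y_t^B$ exists. Whenever these integrals exist,*
$$
\|Y_t-Y_s\|_{L^r(\Omega;X)}\eqsim\|Y_t^B-Y_s^B\|_{L^2(\Omega;X)}\qquad\text{for every }r>0 .
$$
*If they exist for all $t\in T$ and the right-hand side is $O(|t-s|^\alpha)$, then $Y$ has a version that is Hölder continuous of every order less than $\alpha$.*

*Proof.* The two increments are Wiener integrals of the same integrand. Apply Proposition 5.4, Theorem 6.1, and Kolmogorov's criterion. ∎

**Example 6.3.** Let $k_t$ be the Mandelbrot–van Ness kernel of the fractional Brownian motion. Let $W$ be a two-sided Wiener process and let $\sigma$ be a bounded predictable process with $\mathbb E\sigma_r^2=1$ for all $r$. Then $z_t:=\int k_t(r)\sigma_r\,dW_r$ is $H$-fractional. Its Wiener integral is subgaussian by the exponential martingale inequality. This process need not live in a finite Wiener chaos.

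## 7. Noise with heavier tails

Let $\mathscr H^{\oplus k}$ be the sum of the Wiener chaoses of orders at most $k$. Following [6], a space $X$ is *$k$-good* if the norms $\|\sum_j\varepsilon_jx_j\|_{L^2(\Omega;X)}$ are uniformly equivalent for all orthonormal families $(\varepsilon_j)$ in $\mathscr H^{\oplus k}$.

For $D\ge2$, put $L:=\lceil2D^4e^{D^2}\rceil$. Given unit vectors $v_i\in\mathbb R^n$ with $|\langle v_i,v_j\rangle|\le1/L$ for $i\ne j$, define
$$
\|x\|_D:=\frac{|x|}D+\max_{|S|\le L}\Big(\sum_{i\in S}\langle x,v_i\rangle^4\Big)^{1/4}.
$$

**Lemma 7.1.** *Let $F$ be a random vector with coordinates in $\mathscr H^{\oplus k}$. Put $\sigma^2:=\mathbb E|F|^2$ and $\sigma_i^2:=\mathbb E\langle F,v_i\rangle^2$. Then, with constants depending only on $k$,*
$$
(\mathbb E\|F\|_D^2)^{1/2}\eqsim\frac\sigma D+\max_{|S|\le L}\Big(\sum_{i\in S}\sigma_i^4\Big)^{1/4}.
$$

*Proof.* For a fixed set $S$, equivalence of moments on a finite chaos [6, Proposition 2.2] gives
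$$
\Big\|\Big(\sum_{i\in S}\langle F,v_i\rangle^4\Big)^{1/4}\Big\|_{L^2(\Omega)}\eqsim\Big(\sum_{i\in S}\sigma_i^4\Big)^{1/4}. \tag{7.1}
$$
This proves the lower bound.

For the upper bound, Gershgorin's theorem gives
$$
\sum_{i\in S}\langle x,v_i\rangle^2\le2|x|^2\qquad\text{if }|S|\le L. \tag{7.2}
$$
Put $h_i:=(|\langle F,v_i\rangle|-D^{-2}|F|)_+$. By (7.2), at most $2D^4$ of the $h_i$ are nonzero at each point of $\Omega$. Also by (7.2), the numbers $\min\{|\langle F,v_i\rangle|,D^{-2}|F|\}$, $i\in S$, have $\ell^4$-norm at most $2^{1/4}|F|/D$. Hence
$$
\|F\|_D\le3|F|/D+\|(h_i)\|_{\ell^4}.
$$

The set $S_0:=\{i:\mathbb P(h_i>0)\ge e^{-D^2}\}$ has at most $L$ elements, so its contribution is controlled by (7.1). For $i\notin S_0$, Jensen's inequality and the Gaussian logarithmic Sobolev inequality give
$$
D^2\,\mathbb Eh_i^2\le\mathrm{Ent}(h_i^2)\le2\,\mathbb E\|\nabla h_i\|^2,
$$
where $\nabla$ is the Malliavin derivative.

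The derivative $\nabla h_i$ vanishes almost surely on $\{h_i=0\}$. Elsewhere, its norm is at most $\|\nabla\langle F,v_i\rangle\|+D^{-2}\|\nabla F\|_{HS}$. Applying (7.2) to the indices with $h_i>0$ yields $\sum_i\|\nabla h_i\|^2\le8\|\nabla F\|_{HS}^2$. Since $\mathbb E\|\nabla F\|_{HS}^2\le k\sigma^2$, we obtain
$$
\mathbb E\sum_{i\notin S_0}h_i^2\le16k\sigma^2/D^2 .
$$
The $\ell^2$-norm dominates the $\ell^4$-norm, which completes the proof. ∎

**Theorem 7.2.** *Let $\omega:[2,\infty)\to[1,\infty)$ tend to infinity. There is a reflexive Banach space $X$ of type 2, with the approximation property and $k$-good for every $k$, for which the following holds. There are $u\in\gamma(\ell^2;X)$ and a noise $\xi$ on $\ell^2$ with*
$$
\|\xi(h)\|_{L^p(\Omega)}\le3\sqrt p\,\omega(p)\,|h|,\qquad p\ge2,
$$
*such that no $X$-valued random variable $\zeta$ satisfies $\langle\varphi,\zeta\rangle=\xi(u^*\varphi)$ almost surely for each $\varphi\in X^*$.*

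*Proof. Step 1: Blocks.* Fix $D$ and $L$ as above. There is $\rho>0$ such that, for all large $n$, some linear code in $\mathbb F_2^n$ has the following two properties:

- all nonzero words have weight within $n/(2L)$ of $n/2$;
- all nonzero dual words have weight greater than $\rho n$.

Indeed, for a random generator matrix with $d=\lfloor n/(4L^2)\rfloor$ rows, the probability of failure is at most
$$
2^{d+1}e^{-n/(2L^2)}+2^{-d}\sum_{j\le\rho n}\binom nj ,
$$
which tends to zero if $\rho$ is small.

For each codeword $c$, put $v_c:=n^{-1/2}((-1)^{c_i})_{i\le n}$. These vectors satisfy $|\langle v_c,v_{c'}\rangle|\le1/L$ for $c\neq c'$ and define a norm $\|\cdot\|_D$. For a uniformly distributed codeword $c$, any $\lfloor\rho n\rfloor$ coordinates of $\sqrt n\,v_c$ are independent random signs. We have $\|\sqrt n\,v_c\|_D\ge\sqrt n$, whereas Lemma 7.1 gives
$$
(\mathbb E\|G\|_D^2)^{1/2}\lesssim\sqrt n/D+L^{1/4}.
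$$

*Step 2: The space.* Take $D_j:=2^j$, $j\ge1$, with the corresponding $L_j$ and $\rho_j$. Choose $n_j$ so large that
$$
n_j\ge2n_{j-1},\qquad\rho_jn_j\ge2j,\qquad L_j^{1/4}\le\sqrt{n_j}/D_j,
$$
and $\omega(p)\ge2\rho_j^{-1/2}$ for $p\ge\rho_jn_j/2$.

Let $X$ be the $\ell^2$-sum of the spaces $(\mathbb R^{n_j},\|\cdot\|_{D_j})$. It is reflexive and has the approximation property. The right-hand side in Lemma 7.1 depends only on second moments, so $X$ is $k$-good for every $k$. The same formula for Gaussian sums and Minkowski's inequality show that $X$ has type 2.

Identify $\ell^2$ with the Hilbert sum of the spaces $\mathbb R^{n_j}$ and let $u$ act on the $j$-th block as multiplication by $n_j^{-1/2}$. Then $u$ is $\gamma$-radonifying, because $\sum_jD_j^{-2}<\infty$.

*Step 3: The noise.* Let $\xi^{(j)}$ be independent vectors distributed as $\sqrt{n_j}\,v_c$ in the respective blocks, and put $\xi(h):=\sum_j\langle\xi^{(j)},h^{(j)}\rangle$. This is a noise. If $\zeta$ existed, its $j$-th component would be $n_j^{-1/2}\xi^{(j)}$. All these components have norm at least one, which is impossible in $X$.

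Finally, let $p'\le2p$ be the least even integer with $p'\ge p$. Let $J$ be the last index with $\rho_Jn_J<p'$, or $J=0$ if there is none. The coordinates in the blocks $j>J$ are $p'$-wise independent signs. By Khintchine's inequality, they contribute at most $\sqrt{2p}\,|h|$ to $\|\xi(h)\|_{L^p}$. If $J\ge1$, the remaining blocks contribute pointwise at most
$$
\sqrt{2n_J}\,|h|\le2\sqrt{p/\rho_J}\,|h|\le\sqrt p\,\omega(p)|h| .
$$
The moment bound follows. ∎

**Remark 7.3.** Identify $\ell^2$ with the space $\mathcal H$ of Section 6, for any $H\in(0,1)$. Theorem 7.2 then gives an integrand that is integrable for every fractional process from a finite Wiener chaos, by [6]. It is also integrable for every subgaussian or spectral gap noise, by Theorem 6.1 and the fact that type 2 implies finite cotype. Yet it is not integrable for a fractional process whose moments exceed the subgaussian ones only by the arbitrarily slowly growing factor $\omega$.

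## References

1. J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
2. V. I. Bogachev, *Gaussian Measures*, Amer. Math. Soc., 1998.
3. J. Bourgain, M. Lewko, Sidonicity and variants of Kaczmarz's problem, *Ann. Inst. Fourier* 67 (2017).
4. L. A. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, *Comm. Math. Phys.* 214 (2000).
5. S. A. Chobanjan, V. I. Tarieladze, Gaussian characterizations of certain Banach spaces, *J. Multivariate Anal.* 7 (1977).
6. P. Čoupek, B. Maslowski, M. Ondreját, Stochastic integration with respect to fractional processes in Banach spaces, *J. Funct. Anal.* 282 (2022).
7. E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, *Amer. J. Math.* 109 (1987).
8. R. Eldan, J. Lehec, Bounding the norm of a log-concave vector via thin-shell estimates, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2116, 2014.
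9. J. Gao, Quantum union bounds for sequential projective measurements, *Phys. Rev. A* 92 (2015).
10. R. van Handel, On the subgaussian comparison theorem, arXiv:2512.18588.
11. D. M. Hua, A. Song, S. Tudose, On Talagrand's convexity conjecture, arXiv:2605.10908.
12. T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vol. II, Springer, 2017.
13. T. J. Lyons, W. A. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).
14. B. Maurey, G. Pisier, Séries de variables aléatoires vectorielles indépendantes et propriétés géométriques des espaces de Banach, *Studia Math.* 58 (1976).
15. J.-F. Méla, Mesures ε-idempotentes de norme bornée, *Studia Math.* 72 (1982).
16. E. Milman, Dual mixed volumes and the slicing problem, *Adv. Math.* 207 (2006).
17. G. Pisier, Some applications of the complex interpolation method to Banach lattices, *J. Analyse Math.* 35 (1979).
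18. G. Pisier, Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations, *Math. Ann.* 276 (1986).
19. G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Probability and Analysis*, Lecture Notes in Math. 1206, 1986.
20. G. Pisier, On uniformly bounded orthonormal Sidon systems, *Math. Res. Lett.* 24 (2017).
21. V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965).
22. M. Talagrand, Regularity of Gaussian processes, *Acta Math.* 159 (1987).
23. A quantitative reverse Hargé inequality and applications in convex geometry, arXiv:2612.43060.
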